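\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\def\Proof{\noindent{\bf Proof:}~}
\def\qed{\hfill$\square$\medskip}
\def\bC{{\mathbb C}} \def\bQ{{\mathbb Q}}
\def\P{{\mathbb P}^1} \def\M{{\cal M}} \def\s{\sigma}
\def\DT{\mathrm{DT}} \def\TC{\mathrm{TC}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\centerline{\Large Alternating monodromy on a general curve}
\smallskip
\centerline{\Large via the maximum principle}
\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
\vspace{1cm}

\noindent{\bf Abstract:}
{\it By a theorem of Magaard and V\"olklein, a general curve of genus
$g\ge3$ has covers to $\P$ with monodromy group $A_n$ in each degree
$n\ge2g+1$. Their branch cycles can be taken to be all double
transpositions or all $3$-cycles. We give a short proof, based on the
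maximum principle, in which no moduli space is compactified.}

\section{Introduction}

Consider a general complex curve $C$ of genus $g\ge4$ and a cover
$C\to\P$ of degree $n$ with primitive monodromy group. By work of
Guralnick, Magaard and Shareshian \cite{GM}, \cite{GS}, this group is
$S_n$ or $A_n$. Covers of the first kind are classical. For the second
kind, Magaard and V\"olklein \cite[Theorem 3.3]{MV} found the exact
range of degrees: for $g\ge3$, a general curve has an $A_n$-cover of
degree $n$ whose branch cycles are double transpositions precisely when
$n\ge2g+1$, and likewise for $3$-cycles. We reprove their theorem in
full, including its assertions in genus 1 and 2 (Theorem \ref{thm}
below). Their further results on braid orbits and on the exceptional
groups in genus 3 are not treated here.

The proof in \cite{MV} is an induction on the genus. It extends the map
from a Hurwitz space to $\M_g$ to the boundary, determines the stable
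models of the limit covers, and shows that these are dense in a boundary
divisor of $\bar\M_g$. The initial case $g=1$ needs the theorem of Fried,
Klassen and Kopeliovich \cite{FKK} for $3$-cycles, and a second
degeneration and induction for double transpositions. Bouw and Wewers
\cite{BW} adapted the method to positive characteristic and started it in
genus 0. They also work with admissible covers and $\bar\M_g$, and obtain
double transpositions for $n\ge\max(g+6,2g+1)$. There are two other
approaches to $3$-cycles. Artebani and Pirola \cite{AP} use spin bundles
for $n\ge12g+4$. Farkas, Moschetti, Naranjo and Pirola \cite{FMNP} count
the covers of degree $2g+1$ by admissible covers and Schubert calculus.

We replace the geometry of the boundary by an estimate for the dimension
of one vector space $V(f)$ of meromorphic functions attached to a cover
$f$. It suffices to find a single cover for which $V(f)$ is as small as
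Riemann--Roch allows (Lemma \ref{criterion}). In genus 0 every cover has
this property. The maximum principle shows that it survives the addition
of a suitable handle as long as $V(f)$ contains more than the span of
$1,f,f^2$, and this is where the bound $2g+1$ comes from. The argument is
the same in every genus. It needs no stable curves, admissible covers or
computer calculations, and the theorem of \cite{FKK} comes out as a
special case.

The operation on branch cycles that adds the handle is due to Magaard and
V\"olklein, and Lemma \ref{handle} is an infinitesimal counterpart of
their Lemma 2.4. The start in genus 0, and the step from $d$ to $d+2$ in
Lemma \ref{zero}, appear in \cite{BW}. Lemma \ref{criterion} is a form of
the standard deformation theory of maps (cf.\ \cite{Ho}), and the gluing
in Lemma \ref{handle} is classical plumbing. What we add is the induction
on $\dim V(f)$.

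\section{A linear test for full moduli dimension}

We use the terminology of \cite{MV}. A tuple $\s=(\s_1,\dots,\s_r)$ of
non-trivial elements of $S_n$ is {\bf admissible} if it has product 1 and
generates a transitive group. (We multiply from left to right.) By
Riemann's existence theorem, these are the tuples of branch cycles of the
connected covers $f:X\to\P$ of degree $n$. Such a cover is said to be of
{\bf type} $\s$. Its monodromy group is generated by the $\s_j$, and the
genus $g$ of $X$ is determined by $\s$. A curve is {\bf general} if its
point in $\M_g$ lies on no proper closed subvariety defined over
$\bar\bQ$. For $g\ge1$, let $\M_\s\subset\M_g$ be the set of curves having
a cover of type $\s$. The tuple has {\bf full moduli dimension} if $\M_\s$
is Zariski dense.

Two standard facts will be used.

\begin{enumerate}
\item[(A)] The set $\M_\s$ is constructible and defined over $\bar\bQ$,
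being the image of a Hurwitz space (see \cite{FrV}, \cite{We}). So it
contains every general curve if $\s$ has full moduli dimension, and none
otherwise. Also $\dim\M_\s\le r-3$, since three branch points can be moved
to $0,1,\infty$.
\item[(B)] If the Kodaira--Spencer map of a holomorphic family of curves
over a manifold is surjective at a point, then every small deformation of
the fiber at that point occurs in the family \cite{KS}. In particular, the
image of the family in $\M_g$ is Zariski dense.
\end{enumerate}

From now on the coordinate on $\P$ is chosen so that $\infty$ is not a
branch point.

\begin{Definition}\label{V}
Let $f:X\to\P$ be a cover, possibly disconnected, with branch points
$b_1,\dots,b_r\in\bC$. Let $V(f)$ be the space of meromorphic functions
$v$ on $X$ with the following properties.

(a) The poles of $v$ are among those of $f$ and have order at most 2.

(b) There are constants $c_1,\dots,c_r$ such that $v-c_j$ vanishes to
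order at least $e-1$ at each point over $b_j$ of ramification index $e$.
\end{Definition}

For a double transposition, (b) says that $v$ takes the same value at the
two ramification points. For a $3$-cycle, it says that $dv$ vanishes at
the ramification point. The space $V(f)$ contains $1,f,f^2$, and does not
change when $f$ is replaced by $af+b$ with $a\ne0$.

\begin{Lemma}\label{criterion}
Let $f:X\to\P$ be a connected cover of type $\s=(\s_1,\dots,\s_r)$ and
genus $g$. Then
$$\dim V(f)\ \ge\ r+3-3g.$$
For $g=0$ equality holds. For $g\ge1$, equality implies that $\s$ has full
moduli dimension.
\end{Lemma}

\Proof Moving the branch points to nearby positions $u=(u_1,\dots,u_r)$
gives a holomorphic family of covers $f_u:X_u\to\P$ of type $\s$. Let
$\kappa:\bC^r\to H^1(X,T_X)$ be its Kodaira--Spencer map at $X$. Away from
the ramification points we use $f_u$ or $1/f_u$ as a coordinate on $X_u$.
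At a ramification point over $u_j$ we use a coordinate $z$ with
$f_u=u_j+z^e$. Differentiating these transition functions in $u$, we see
that $\kappa(c_1,\dots,c_r)$ is represented by the vector fields
$c_j\,\partial/\partial f$ on punctured discs around the ramification
points.

Hence $\kappa(c)=0$ if and only if there is a vector field
$v\,\partial/\partial f$, holomorphic off the ramification points, such
that $(v-c_j)\,\partial/\partial f$ is holomorphic at each ramification
point over $b_j$. Now $\partial/\partial f$ has double zeros at the poles
of $f$, poles of order $e-1$ at the ramification points, and no other
zeros or poles. So the condition says exactly that $v\in V(f)$, with
constants $c$. The case $c=0$ gives the holomorphic vector fields. Thus
$$0\longrightarrow H^0(X,T_X)\longrightarrow V(f)\longrightarrow\bC^r
\stackrel{\kappa}{\longrightarrow}H^1(X,T_X)$$
is exact. By Riemann--Roch,
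$\dim V(f)=r+3-3g+\dim\operatorname{coker}\kappa$. For $g=0$ we have
$H^1(X,T_X)=0$, and for $g\ge1$ we apply (B).\qed

The next lemma controls $V(f)$ when one sheet and one handle are added.
Suppose $f:X\to\P$ is a connected cover of degree $n\ge3$ with no branch
point in the closed unit disc. Then $\{|f|\le1\}$ is a disjoint union of
discs $D_1,\dots,D_n$. Let $x_i$ be the zero of $f$ in $D_i$. We take 1 as
base point and number its preimages by these discs. Let
$(\s_1,\dots,\s_r)$ be the branch cycles for a standard system of loops
outside the open unit disc.

\begin{Lemma}\label{handle}
Let $\tau$ be $(1,2,n+1)$ or $(1,2)(3,n+1)$, and put
$$W\ =\ \{v\in V(f):\ v(x_1)=v(x_2)\}.$$
Then there is a cover $\tilde f$ of type
$(\s_1,\dots,\s_r,\tau,\tau^{-1})$ with $\dim V(\tilde f)\le\dim W$.
\end{Lemma}

\Proof We first define a cover $h:Y\to\P$ branched only at $\pm1$, with
simple poles $p_1,\dots,p_k,q$.
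\begin{itemize}
\item If $\tau$ is the $3$-cycle, let $Y=\P$ and $h=(z^3+1)/(z^3-1)$.
Here $k=2$.
\item Otherwise let $Y$ consist of two copies $Y_1,Y_2$ of $\P$, with
$h=(z^2+1)/(z^2-1)$ on each. Here $k=3$, and we name the poles so that
$p_1,p_2\in Y_1$ and $p_3,q\in Y_2$.
\end{itemize}
The set $\{|h|\ge2\}$ is a disjoint union of discs $E_1,\dots,E_k,E$ around
$p_1,\dots,p_k,q$.

Let $0<t<1/2$. For each $i\le k$, remove the part $|f|\le2t$ of $D_i$ and
the part $|th|\ge1$ of $E_i$. Then identify the annuli
$$\{2t<|f|<1\}\subset D_i\qquad\mbox{and}\qquad\{2t<|th|<1\}\subset E_i$$
by the equation $f=th$. This joins $X$ and $Y$ into a compact connected
Riemann surface $X_t$, on which $f$ and $th$ define a function $f_t$.
Outside the unit disc, $f_t$ is the cover $f$ together with a new sheet,
which contains $q$ and gets the number $n+1$. Over the unit disc, the
sheets $1,\dots,k,n+1$ are joined as in the cover $th$, branched at
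$\pm t$. So $f_t$ has the required type. We show that $\tilde f=f_t$ works
for some $t$.

Let $m=\dim W$. Choose $m$ points in $\{1<|f|<\infty\}\subset X$ such that
no non-zero element of $W$ vanishes at all of them. Suppose that
$\dim V(f_t)>m$ for all $t$. Then some non-zero $v_t\in V(f_t)$ vanishes
at these $m$ points. Scale it so that $|v_t|$ has maximum 1 on the union of
circles
$$K\ =\ \{|f|=1\}\ \cup\ \{|h|=2\}.$$
Apply the maximum principle to $v_t/f^2$, to $v_t/h^2$ and to $v_t$ on the
respective pieces of $X_t\setminus K$. This gives
$$|v_t|\le|f|^2\ \mbox{ on }\{|f|\ge1\},\qquad
|v_t|\le|h|^2\ \mbox{ on }E,\qquad |v_t|\le1\ \mbox{ elsewhere.}$$

As $t\to0$, the removed discs shrink to the points $x_i$ and $p_i$
($i\le k$). By Montel's theorem, along some sequence $t\to0$ the $v_t$
converge to a function $v$ on $X$ and to a function $w$ on $Y$, locally
uniformly away from these points and the poles of $f$ and $h$. By the above
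bounds, $v$ and $w$ extend holomorphically to the $x_i$ and $p_i$, and they
satisfy condition (a) of Definition \ref{V}. Condition (b) passes to the
limit, because the ramification points of $f_t$ are those of $f$ and $h$.
So $v\in V(f)$ and $w\in V(h)$, and the only possible pole of $w$ is $q$.
By Cauchy's theorem, $v_t$ has the same mean value on the two boundary
circles $\partial D_i$ and $\partial E_i$ of the $i$-th annulus. In the
limit,
\begin{equation}\label{match}
v(x_i)\ =\ w(p_i)\qquad(i=1,\dots,k).
\end{equation}

Now $w$ is constant on the component of $Y$ containing $p_1$ and $p_2$.
Indeed, in the double transposition case it has no pole there. In the
$3$-cycle case, in a coordinate with $q=\infty$, it is a polynomial of
degree at most 2 whose derivative vanishes at both ramification points of
$h$. Hence $v\in W$ by (\ref{match}). Since $v$ vanishes at the $m$ chosen
points, $v=0$. By (\ref{match}) again, $w=0$ on this component.

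In the double transposition case there remains $Y_2$. There $w$ has at most
a double pole. It vanishes at $p_3$ by (\ref{match}), and at both
ramification points by (b), since $w=0$ on $Y_1$. So $w=0$ on $Y_2$ too.

Thus in both cases $v_t\to0$ uniformly on $K$, contrary to our scaling.\qed

\section{Covers with alternating monodromy group}

As in \cite{MV}, we write $\DT(n,g)$ (resp., $\TC(n,g)$) for the set of
admissible tuples in $S_n$ of genus $g$ that consist of double
transpositions (resp., $3$-cycles). By Riemann--Hurwitz their length is
$r=n+g-1$. So the lower bound in Lemma \ref{criterion} is $n-2g+2$.

In genus 0 we need no information on the monodromy group.

\begin{Lemma}\label{zero}
There are tuples in $\DT(d,0)$ for all $d\ge4$, and in $\TC(d,0)$ for all
$d\ge3$.
\end{Lemma}

\Proof We need admissible tuples of length $d-1$. The three involutions of
the Klein four-group give one in $\DT(4,0)$. For $\DT(5,0)$ use
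$(s,s,s',s')$ with $s=(1,2)(3,4)$ and $s'=(2,3)(4,5)$. For $\TC(3,0)$ and
$\TC(4,0)$ use $((1,2,3),(1,3,2))$ and $((1,2,3),(1,3,4),(1,4,2))$. To pass
from $d$ to $d+2$, append $\rho,\rho^{-1}$, where $\rho=(1,d+1)(2,d+2)$
(resp., $\rho=(1,d+1,d+2)$).\qed

\begin{Lemma}\label{induction}
Let $g\ge0$, $n\ge2g+1$ and $n-g\ge4$ (resp., $n-g\ge3$). Then there is a
cover $f$ with branch cycles in $\DT(n,g)$ (resp., $\TC(n,g)$) such that
$$\dim V(f)\ =\ n-2g+2,$$
and whose monodromy group is $A_n$ if $g\ge1$.
\end{Lemma}

\Proof We use induction on $g$, keeping $n-g$ fixed. The case $g=0$ follows
from Lemmas \ref{zero} and \ref{criterion}.

Suppose the pair $(n+1,g+1)$ satisfies the hypotheses. Then so does
$(n,g)$; let $f$ be a corresponding cover. From $n+1\ge2g+3$ we get
$\dim V(f)\ge4$. Pick $v\in V(f)$ outside the span of $1,f,f^2$. If $v$
were constant on every unramified fiber over $\bC$, it would be a rational
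function of $f$, hence a polynomial in $f$ of degree at most 2 by
condition (a). So after replacing $f$ by a suitable $af+b$, we may assume
that $v$ is not constant on $f^{-1}(0)=\{x_1,\dots,x_n\}$ and that the
closed unit disc contains no branch point.

By transitivity, some branch cycle $\s_j$ maps some letter $i$ to a letter
$i'$ with $v(x_i)\ne v(x_{i'})$. Renumber the sheets so that
$$v(x_1)\ne v(x_2)\qquad\mbox{and}\qquad
\s_j=(1,2)(3,4)\quad(\mbox{resp., }\s_j=(1,2,3)).$$
Apply Lemma \ref{handle} with $\tau=(1,2)(3,n+1)$ (resp.,
$\tau=(1,2,n+1)$). The resulting cover $\tilde f$ has degree $n+1$, and
genus $g+1$ by Riemann--Hurwitz. Since $v\notin W$,
$$\dim V(\tilde f)\ \le\ \dim V(f)-1\ =\ (n+1)-2(g+1)+2.$$
Equality holds by Lemma \ref{criterion}.

The monodromy group of $\tilde f$ lies in $A_{n+1}$. It contains a
$3$-cycle moving $n+1$, namely $\s_j\tau$ (resp., $\tau$). The conjugates
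of this $3$-cycle under the monodromy group of $f$ generate a group that is
transitive on all $n+1$ letters. That group is primitive, because a
$3$-cycle cannot move a block of size at least 2 to another block. A
primitive group containing a $3$-cycle contains the alternating group
(Jordan, see \cite[Theorem 3.3A]{DM}). So $\tilde f$ has monodromy group
$A_{n+1}$.\qed

\begin{Theorem}[Magaard--V\"olklein]\label{thm}
Let $C$ be a general curve of genus $g$. Consider covers $C\to\P$ of degree
$n$ whose monodromy group is $A_n$ and whose inertia groups are all
generated by double transpositions.
\newline(i) For $g\ge3$, such a cover exists if and only if $n\ge2g+1$.
\newline(ii) Such a cover exists for $g=2$, $n\ge6$ and for $g=1$, $n\ge5$.
\newline(iii) Both statements remain true with $3$-cycles in place of
double transpositions.
\end{Theorem}

\Proof Wherever existence is claimed, we have $n\ge2g+1$ and $n-g\ge4$. By
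Lemmas \ref{induction} and \ref{criterion}, each of $\DT(n,g)$ and
$\TC(n,g)$ then contains a tuple of full moduli dimension generating $A_n$.
By (A), the curve $C$ has a cover of this type.

Conversely, let $g\ge3$ and suppose $C$ has a cover of type $\s$ in
$\DT(n,g)$ or $\TC(n,g)$. Then (A) gives
$3g-3=\dim\M_\s\le r-3=n+g-4$, that is, $n\ge2g+1$.\qed

\begin{Remark}
For $3$-cycles, Lemma \ref{induction} also allows $n-g=3$. So the same
proof gives the cases $g=1$, $n=4$ and $g=2$, $n=5$, which are due to
\cite{FKK} and \cite{BW}, respectively.
\end{Remark}

\end{document}
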